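# McKean–Vlasov equations with monotone kernels of arbitrary growth: well-posedness in L² and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, dos Reis and Stockinger proved well-posedness for McKean–Vlasov equations with superlinear convolution kernels in both the drift and the diffusion. They assume polynomial local Lipschitz bounds, high moments of the initial law, and an "additional symmetry" of the drift kernel. We remove all three assumptions. Continuity, oddness and a monotonicity condition give strong well-posedness and propagation of chaos for every square-integrable initial law, whatever the growth of the coefficients. We find the sharp threshold for the monotonicity constants and the sharp range of propagated moments, in both cases up to the endpoint. We also prove higher moment bounds, uniform in the number of particles, for the particle system and its split-step discretisation.

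## 1. Introduction and results

### 1.1 The equation

Write $|\cdot|$ for the Euclidean and Frobenius norms. Let $(\mathcal P_2,W_2)$ be the quadratic Wasserstein space over $\mathbb R^d$, and put $\|\mu\|^2=\int|x|^2d\mu$. Let $W$ be an $l$-dimensional Brownian motion. We study

$$dX_t=B(t,X_t,\mu_t)\,dt+\Sigma(t,X_t,\mu_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t),\tag{1}$$

where

$$B(t,x,\mu)=b(t,x,\mu)+f*\mu(x),\qquad \Sigma(t,x,\mu)=\sigma(t,x,\mu)+g*\mu(x).$$

**Hypothesis (H).** The maps $b,\sigma$ are continuous on $[0,\infty)\times\mathbb R^d\times\mathcal P_2$. The kernels $f,g$ are continuous, and $f$ is odd. There are $\alpha,\beta>0$, $L_1\in\mathbb R$ and $L_2,L_3\ge0$ such that

$$\langle x-y,b(t,x,\mu)-b(t,y,\nu)\rangle+\alpha|\sigma(t,x,\mu)-\sigma(t,y,\nu)|^2\le L_1|x-y|^2+L_2W_2(\mu,\nu)^2,\tag{H1}$$

$$\langle z-w,f(z)-f(w)\rangle+\beta|g(z)-g(w)|^2\le L_3|z-w|^2.\tag{H2}$$

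Set

$$\theta=\frac1{2\alpha}+\frac1\beta,\qquad \gamma=\frac{\alpha\beta}{\alpha+\beta},\qquad p_*=1+2\gamma,\qquad \rho=2L_1+2L_2+4L_3 .$$

Note that $2\gamma>1/\theta$. Hence $\theta<1$ implies $2<1+1/\theta<p_*$.

A *solution* is a continuous adapted process satisfying (1) such that, for every $T$:

- $\sup_{t\le T}E|X_t|^2<\infty$;
- both convolutions converge absolutely at $x=X_t$ for almost every $(t,\omega)$;
- $\int_0^T(|B|+|\Sigma|^2)(t,X_t,\mu_t)\,dt<\infty$ almost surely.

We do not require the coefficients to have finite expectation along the solution.

### 1.2 Previous results

Superlinear drift kernels of polynomial growth were treated in [3, 4, 5] for additive noise, and in [6] for Lipschitz $\sigma$ and $g=0$.

Chen, dos Reis and Stockinger [1, Theorem 2.5] allow all four coefficients to be superlinear. Their assumptions include:

- (H) with $\alpha=\beta=2(m-1)$;
- local Lipschitz bounds of the form $C(1+|x|^q+|y|^q)|x-y|$;
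- $X_0\in L^m$ with $m>2q+2$;
- the additional symmetry

$$(|x|^{p-2}-|y|^{p-2})\langle x+y,f(x-y)\rangle\le C(|x|^p+|y|^p),\qquad 2<p\le m.\tag{S}$$

They obtain a unique solution with $\sup_{t\le T}E|X_t|^m<\infty$. They leave open the removal of (S), and moment bounds of order above two for their split-step scheme. Condition (S) already fails for $f(z)=-(z_1^3,z_2^3)$: at $x=s(4,1)$, $y=s(2,-3)$ its left side is a positive multiple of $s^{p+2}$.

Soni, Neelima, Kumar and dos Reis [2, Theorem 2.1] state well-posedness of (1) without (S) and without oddness. They keep the polynomial local Lipschitz bound on $f$ and require $p_0>2q+2$ moments. Their constants are $\alpha=1$ and $\beta=p_0-1$, together with a coercivity condition on $(b,\sigma)$.

For odd $f$ and $p_0>3$, their existence and uniqueness assertion is a special case of Theorem 1 below. In the generality stated in the arXiv version, it needs correction. The example in Theorem 4(c) satisfies its hypotheses with $q=1$ and any $p_0>4$. Theorem 4(a), with $\alpha=\beta=p_0-1$, gives odd counterexamples for $2<p_0<5/2$.

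The recent papers [7, 8] treat other, locally monotone, kinds of measure dependence. Their coefficients are defined on all laws with a given finite moment, which forces a convolution kernel to have polynomial growth.

### 1.3 New results

**Theorem 1 (well-posedness).** Assume (H) and $\theta<1$. For every $\xi\in L^2(\mathcal F_0)$, equation (1) has a strong solution with $X_0=\xi$. It is unique pathwise and in law. Any two solutions driven by the same Brownian motion satisfy

$$E|X_t-Y_t|^2\le e^{\rho t}E|X_0-Y_0|^2.\tag{2}$$

For $2\le p<p_*$,

$$E\sup_{t\le T}|X_t|^p\le C_{p,T}(1+E|\xi|^p).\tag{3}$$

In the setting of [1] we have $\theta=3/(4(m-1))<1$ and $p_*=2m-1$. So the requirement on the data drops from $L^m$ to $L^2$, and all moments of order $2\le p<2m-1$ propagate, with the supremum inside the expectation.

The kernels may grow arbitrarily fast. For any odd $C^1$ function $\phi$, the pair

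$$g(z)=\mathrm{diag}(\phi(z_k)),\qquad f_k(z)=-\beta\int_0^{z_k}\phi'(u)^2du$$

satisfies (H2). The initial drift $f*\mu_0$ may then be undefined at every point.

Let $(\xi^i,W^i)$ be independent copies of $(\xi,W)$, and let $\bar X^i$ be the corresponding solutions of (1). For $x\in(\mathbb R^d)^N$ put $\mu^x=\frac1N\sum_j\delta_{x^j}$ and $B^i(t,x)=B(t,x^i,\mu^x)$, and likewise for other coefficients. The particle system is

$$dX^{i,N}_t=B^i(t,X^N_t)\,dt+\Sigma^i(t,X^N_t)\,dW^i_t,\qquad X_0^{i,N}=\xi^i.\tag{4}$$

To define the split-step scheme of [1], write $B=V+b_0$. Here $b_0$ is continuous, and is Lipschitz in $(x,\mu)$ uniformly in $t$. With $t_n=nh$ and $\hat X_0^i=\xi^i$, the scheme is

$$Y_n^i=\hat X_n^i+hV^i(t_n,Y_n),\qquad \hat X^i_{n+1}=Y_n^i+hb_0^i(t_n,Y_n)+\Sigma^i(t_n,Y_n)(W^i_{t_{n+1}}-W^i_{t_n}).$$

**Theorem 2 (particles and scheme).** Assume (H), $\theta<1$ and $\xi\in L^2$.

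(a) Let $2\le p<p_*$ and $T>0$. There are $N_0$, $h_0>0$ and $C$ such that, for all $N\ge N_0$ and $h\le h_0$,

$$E\sup_{t\le T}|X_t^{1,N}|^p+E\max_{nh\le T}|\hat X_n^1|^p\le C(1+E|\xi|^p).$$

If $p<1+1/\theta$, one can take $N_0=1$.

(b) As $N\to\infty$, we have $\sup_{t\le T}|X^{1,N}_t-\bar X^1_t|\to0$ in probability and $\sup_{t\le T}E|X^{1,N}_t-\bar X^1_t|^2\to0$.

In the setting of [1] we have $1+1/\theta>m$. So part (a) gives moments of order $m$ for every $N$, for both the particles and the scheme, without (S).

**Corollary 3 (long time).** Suppose in addition that $b,\sigma$ do not depend on $t$ and that $\rho<0$. Then there is a unique invariant law $\bar\mu\in\mathcal P_2$. For every $\xi\in L^2$,

$$W_2(\mu_t,\bar\mu)\le e^{\rho t/2}W_2(\mu_0,\bar\mu),\qquad \lim_{N\to\infty}\ \sup_{t\ge0}E|X_t^{1,N}-\bar X^1_t|^2=0 .$$

The ergodic theorem [1, Theorem 2.9] requires (S), more than $4q+2$ moments, and a further dissipativity condition.

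**Theorem 4 (sharpness).**

(a) Suppose $\theta>1$ and let $q>0$. In some dimension there are coefficients satisfying (H), and a bounded $\xi$, for which (1) has no global solution. The coefficients obey local Lipschitz bounds $C(1+|x|^q+|y|^q)|x-y|$.

(b) Suppose $\theta<1$, $p>p_*$ and $T>0$. There are coefficients satisfying (H) with $d=1$, and a bounded $\xi$, such that $E\sup_{t\le T}|X_t|^p=\infty$.

(c) Oddness cannot be dropped. Take $d=l=1$, $b=g=0$, $\sigma(x)=x$, $f(z)=\min(z,0)^2$ and $\xi=8$. Then (H1) and (H2) hold for all $\alpha,\beta$, but (1) has no global solution.

We do not settle the endpoints $\theta=1$ and $p=p_*$, nor the best threshold in a fixed dimension.

**Method.** The usual uniqueness proof symmetrises over two independent copies. Without growth bounds, the resulting terms need not be integrable. We symmetrise over *three* copies, which produces only terms controlled by the dissipated energy. Higher moments come from a Lyapunov function built from the mean square distance of one particle to the others. Differences of independent copies were used for moment bounds in [5, 6], and the compactness argument follows the scheme of Sznitman [9].

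## 2. Preliminaries

In Sections 2–5 we assume (H) and $\theta<1$, and work on a fixed interval $[0,T]$. Constants $C$ never depend on $N$ or $h$.

**Normalisation.** Move $g(0)$ from $g$ into $\sigma$. Replace $f(z)$ by $f(z)-L_3z$, and $b$ by $b+L_3(x-\int y\,d\mu)$. Then (H) holds with constants $L_1+\frac32L_3$, $L_2+\frac12L_3$ and $0$, while $B,\Sigma,\rho$ are unchanged. So we assume $L_3=0$ and $g(0)=0$. Put

$$F=-f,\qquad G_\mu=F*\mu,\qquad D(z)=\langle z,F(z)\rangle,\qquad \mathcal D(\mu)=\iint D(x-y)\,\mu(dx)\mu(dy).$$

Then

$$\langle z-w,F(z)-F(w)\rangle\ge\beta|g(z)-g(w)|^2,\qquad D\ge\beta|g|^2.\tag{5}$$

A small decrease of $\alpha$ preserves (H) and our strict inequalities on $\theta$ and $p$. After such a decrease, (H1) with $(y,\nu)=(0,\delta_0)$ and Young's inequality give

$$\langle x,b(t,x,\mu)\rangle+\alpha|\sigma(t,x,\mu)|^2\le C(1+|x|^2+\|\mu\|^2).\tag{6}$$

The maps $b,\sigma$ are bounded on bounded sets. For $\sigma$, use (H1) with $(y,\nu)=(x,\delta_0)$. For $b$, use $(y,\nu)=(x-e,\delta_0)$, where $e$ is a unit vector in the direction of $b(t,x,\mu)$.

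**Monotonicity at a fixed law.** By Cauchy–Schwarz, matrices $A,A'$ satisfy

$$\gamma|A+A'|^2\le\alpha|A|^2+\beta|A'|^2,\qquad |A+A'|^2\le\theta\,(2\alpha|A|^2+\beta|A'|^2).\tag{7}$$

Combine the first inequality with (H1), (5) and Jensen's inequality. Wherever the convolutions converge, we obtain

$$\langle x-y,B(t,x,\mu)-B(t,y,\mu)\rangle+\gamma|\Sigma(t,x,\mu)-\Sigma(t,y,\mu)|^2\le L_1|x-y|^2.\tag{8}$$

**The energy dominates the kernel.** We use a classical estimate for monotone maps. For $a>0$ let $M_a=\max_{|w|\le a}|F(w)|$. Taking $w=aF(z)/|F(z)|$ in (5) gives $a|F(z)|\le D(z)+M_a(|z|+a)$. Since $a$ is arbitrary,

$$\omega(R):=\sup_{|z|\ge R}\frac{|F(z)|}{D(z)+|z|^2}\longrightarrow0\qquad(R\to\infty).\tag{9}$$

In particular, $|F(z)|\le C(1+|z|^2+D(z))$.

**Taking expectations.** Let $Z\ge0$ be an Itô process with $EZ_0<\infty$, and let $\tau\le T$ be a stopping time. Suppose the drift of $Z$ is at most $u-v$, where $v\ge0$ and $E\int_0^\tau|u|\,dt<\infty$. Localisation and Fatou's lemma give

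$$EZ_\tau+E\int_0^\tau v\,dt\le EZ_0+E\int_0^\tau u\,dt.\tag{10}$$

## 3. Uniqueness and stability

**Lemma 5 (three-point symmetrisation).** Let $X\sim\mu$ and $Y\sim\nu$ be square integrable, with any joint law. Let $(X_i,Y_i)$, $i=1,2,3$, be independent copies of $(X,Y)$. Write $X_{ij}=X_i-X_j$ and $Y_{ij}=Y_i-Y_j$.

(a) If $F*\mu$ converges absolutely $\mu$-almost everywhere, then

$$E\langle X_{12},G_\mu(X_1)-G_\mu(X_2)\rangle=\mathcal D(\mu)\quad\text{in }[0,\infty].$$

(b) Suppose $\mathcal D(\mu)+\mathcal D(\nu)<\infty$, and let $I=\langle X-Y,G_\mu(X)-G_\nu(Y)\rangle$. Then

$$E|I|\le C(1+\mathcal D(\mu)+\mathcal D(\nu)),$$

where $C$ depends only on $F$ and an upper bound for $\|\mu\|+\|\nu\|$. Moreover,

$$2EI=E\langle X_{12}-Y_{12},F(X_{12})-F(Y_{12})\rangle\ge\beta E|g*\mu(X)-g*\nu(Y)|^2.$$

*Proof.* (a) The variable $\langle X_{12},F(X_{13})-F(X_{23})\rangle$ is nonnegative by (5). Since $F$ is odd, its sum over the three cyclic permutations of the indices is $D(X_{12})+D(X_{23})+D(X_{31})$. Its expectation is therefore $\mathcal D(\mu)$. By Tonelli's theorem we may integrate out $X_3$ first, which gives the claim.

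(b) Put $Q(z,w)=\langle z,F(w)\rangle+\langle w,F(z)\rangle$. Monotonicity at the pairs $(z,w)$ and $(z,-w)$ gives

$$|Q(z,w)|\le D(z)+D(w).$$

Thus $Q(X_{12},Y_{13})$ is integrable, although its two terms need not be. By (9), $F(X_{12})$ and $F(Y_{12})$ are integrable. Given $(X_1,Y_1)$, each term of $Q(X_{12},Y_{13})$ is a product of independent integrable factors. The conditional expectation is therefore

$$P_{XY}=\langle X_1-EX,G_\nu(Y_1)\rangle+\langle Y_1-EY,G_\mu(X_1)\rangle,$$

and $E|P_{XY}|\le\mathcal D(\mu)+\mathcal D(\nu)$.

By oddness,

$$\langle X_{ij},F(Y_{ik})\rangle+\langle X_{kj},F(Y_{ki})\rangle=\langle X_{ik},F(Y_{ik})\rangle,$$

and the same holds with $X$ and $Y$ exchanged. Summing over the six permutations $(i,j,k)$ of $(1,2,3)$ gives the pointwise identity

$$\sum_{(i,j,k)}Q(X_{ij},Y_{ik})=\sum_{i<j}Q(X_{ij},Y_{ij}).$$

Hence $EP_{XY}=\frac12EQ(X_{12},Y_{12})$. As special cases, $EP_{XX}=\mathcal D(\mu)$ and $EP_{YY}=\mathcal D(\nu)$.

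Identifying $(X,Y)$ with $(X_1,Y_1)$, we have

$$I=\tfrac12P_{XX}+\tfrac12P_{YY}-P_{XY}+\langle EX-EY,\ G_\mu(X)-G_\nu(Y)\rangle .$$

The last term is integrable by (9), and has mean zero by oddness. This proves the bound on $E|I|$ and the formula for $EI$. The final inequality follows from (5) and Jensen's inequality. ∎

**Lemma 6 (every solution has finite energy).** Every solution of (1) satisfies $\int_0^T\mathcal D(\mu_t)\,dt<\infty$.

*Proof.* Take an independent copy $(X',W')$ of $(X,W)$ on the product space. Write $\Sigma_t,\Sigma'_t$ for the two diffusion coefficients, and let $Z=|X-X'|^2$. Since $2\gamma>1$, inequality (8) and Young's inequality bound the drift of $Z$ by

$$2L_1Z-2\gamma|\Sigma_t-\Sigma_t'|^2+|\Sigma_t|^2+|\Sigma'_t|^2\le2L_1Z-c|\Sigma_t|^2+C|\Sigma'_t|^2$$

for some $c>0$.

Let $\tau=T\wedge\inf\{t:\int_0^t|\Sigma'_s|^2ds\ge n\}$, with $n$ so large that $P(\tau=T)>0$. By (10), $E\int_0^\tau|\Sigma_t|^2dt<\infty$. Since $\tau$ is independent of $X$, it follows that $E\int_0^T|\Sigma_t|^2dt<\infty$. The same then holds for $\Sigma'$.

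By (H1), the drift of $Z$ is also at most

$$2L_1Z+|\Sigma_t|^2+|\Sigma'_t|^2-2\langle X_t-X'_t,G_{\mu_t}(X_t)-G_{\mu_t}(X'_t)\rangle .$$

The inner product is nonnegative, and the other terms are integrable. Apply (10) with $\tau=T$, and then Lemma 5(a). ∎

**Proof of (2).** Let $X,Y$ be solutions with laws $\mu_t,\nu_t$, and put $e=X-Y$. By (H1), (7) and $\theta<1$, the drift of $|e|^2$ is at most

$$J_t=2L_1|e_t|^2+2L_2E|e_t|^2-2\langle e_t,G_{\mu_t}(X_t)-G_{\nu_t}(Y_t)\rangle+\beta|g*\mu_t(X_t)-g*\nu_t(Y_t)|^2 .$$

Lemmas 5(b) and 6 give $E\int_0^T|J_t|\,dt<\infty$, and $EJ_t\le\rho E|e_t|^2$ for almost every $t$. Applying (10) to $\exp(-\rho t)|e_t|^2$ proves (2). In particular, pathwise uniqueness holds. ∎

## 4. Moment bounds: proof of Theorem 2(a)

For $x\in(\mathbb R^d)^N$ put

$$\|x\|^2=\frac1N\sum_i|x^i|^2,\qquad s^i=|\Sigma^i(t,x)|^2,\qquad \bar s=\frac1N\sum_is^i.$$

Apply Lemma 5(b) to the uniform law on the pairs $(x^i,y^i)$. Together with (H1) and (7), this gives

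$$\frac1N\sum_i\Big(2\langle x^i-y^i,B^i(t,x)-B^i(t,y)\rangle+|\Sigma^i(t,x)-\Sigma^i(t,y)|^2\Big)\le\rho\|x-y\|^2.\tag{11}$$

Similarly, (5)–(7) give

$$\frac2N\sum_i\langle x^i,B^i\rangle\le C(1+\|x\|^2)-\mathcal E,\qquad \mathcal E:=\frac{2\alpha}N\sum_i|\sigma^i|^2+\mathcal D(\mu^x)\ge\frac{\bar s}\theta.\tag{12}$$

Thus (4) is a finite-dimensional SDE with continuous coefficients satisfying the monotonicity and coercivity conditions. By Krylov's theorem [10, Theorem 3.1.1], such an equation has a unique global strong solution.

The pair $(V,\Sigma)$ also satisfies (H), with the same $\alpha,\beta$. By (11), the map $x\mapsto x-h(V^i(t,x))_i$ is continuous and strongly monotone for small $h$, uniformly in $N$. It is therefore a homeomorphism, and the scheme is well defined. Both systems are exchangeable.

**Lemma 7.** Let $r\ge1$, $\kappa>2(r-1)$ and $c\ge0$. Let $Z,Z^1,\dots,Z^N$ be positive Itô processes, possibly with finitely many downward jumps at deterministic times. Let $s,s^1,\dots,s^N$ be nonnegative progressive processes with integrable paths, and put $\bar s=\frac1N\sum_i s^i$.

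(a) Suppose $Z$ has drift at most $cZ-\kappa s$ and quadratic variation density at most $4Zs$. Then $E\sup_{t\le T}Z_t^r\le CEZ_0^r$.

(b) Suppose each $Z^i$ has drift at most $cZ^i-\kappa s^i-\bar s$, and quadratic variation density at most

$$\Big(4+\frac cN\Big)Z^is^i+\frac cN\sum_j\min\Big\{Z^i,\frac{Z^i+Z^j}N\Big\}s^j.\tag{13}$$

Then, for $N\ge N_0(r,\kappa,c)$,

$$\sum_iE\sup_{t\le T}(Z^i_t)^r\le C\sum_iE(Z_0^i)^r .$$

In both parts $C$ depends only on $r,\kappa,c,T$.

*Proof.* We prove (b), assuming its right side is finite. Multiplying $Z^i$ and $s^i$ by $e^{-ct}$ removes the term $cZ^i$ and preserves (13). Put $\Gamma^i=(Z^i)^{r-1}(s^i+\bar s)$.

If $r>1$, let $\eta=\min(1,r-1)$. Since $\min(a,a')\le a^{1-\eta}(a')^\eta$,

$$(Z^i)^{r-2}\min\Big\{Z^i,\frac{Z^i+Z^j}N\Big\}\le N^{-\eta}(Z^i+Z^j)^{r-1}.$$

Also $\frac1N\sum_{i,j}(Z^i+Z^j)^{r-1}s^j\le2^{r-1}\sum_i\Gamma^i$. By Itô's formula and $\kappa>2(r-1)$, the drift of $(Z^i)^r$ is therefore at most $-\delta\Gamma^i+\varepsilon^i$, where

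$$\delta=r\min\{1,\kappa-2(r-1)\},\qquad\varepsilon^i\ge0,\qquad \sum_i\varepsilon^i\le CN^{-\eta}\sum_i\Gamma^i .$$

If $r=1$, the same drift bound holds with $\varepsilon^i=0$.

For large $N$, the drift of $\sum_i(Z^i)^r$ is thus at most $-\frac\delta2\sum_i\Gamma^i$. Inequality (10) remains true with downward jumps, so

$$\sum_iE\int_0^T(\Gamma^i+\varepsilon^i)\,dt\le C\sum_iE(Z_0^i)^r .$$

The martingale part of $(Z^i)^r$ has quadratic variation density at most $C(Z^i)^r\Gamma^i$. Stop when $(Z^i)^r$ first reaches $(Z_0^i)^r+n$, apply the Burkholder–Davis–Gundy (BDG) and Young inequalities, and let $n\to\infty$. This gives

$$E\sup_t(Z_t^i)^r\le2E(Z_0^i)^r+CE\int_0^T(\Gamma^i+\varepsilon^i)\,dt .$$

Summing over $i$ proves (b). Part (a) is the same argument for one process, with $\Gamma=Z^{r-1}s$ and no error term. ∎

**The Lyapunov functions.** Let $r=p/2$. Since $p<p_*$, we can fix $\kappa$ with $2(r-1)<\kappa<2\gamma-1$. Choose $C_0$ so that

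$$2\gamma|A-A'|^2\ge(\kappa+1)|A|^2-C_0|A'|^2$$

for all matrices $A,A'$. Since $\theta<1$, we can choose $\lambda\ge1$ with $\lambda/\theta-C_0\ge\lambda+2$. Define

$$Z^i(x)=\frac1N\sum_j|x^i-x^j|^2+\lambda(1+\|x\|^2).$$

This function is comparable to $1+|x^i|^2+\|x\|^2$, uniformly in $N$. Apply (8) to each pair $(x^i,x^j)$, and (12) to the last term. We get

$$\sum_j\langle\nabla_jZ^i,B^j\rangle\le CZ^i-k^i,\qquad k^i:=(\kappa+1)s^i+(\lambda+2)\bar s.\tag{14}$$

The second-order term in Itô's formula for $Z^i$ is

$$\frac1N\sum_{j\ne i}(s^i+s^j)+\lambda\bar s\le s^i+(\lambda+1)\bar s.$$

So $Z^i(X^N_t)$ has drift at most $CZ^i-\kappa s^i-\bar s$.

With $\bar x=\frac1N\sum_jx^j$, the gradients are

$$\nabla_iZ^i=2(x^i-\bar x)+\frac{2\lambda}Nx^i,\qquad \nabla_jZ^i=\frac2N\big((1+\lambda)x^j-x^i\big)\quad(j\ne i).$$

We have $|x^i-\bar x|^2\le Z^i$. For every $j$ we also have $|x^j|^2\le2Z^j$ and $|x^j|^2\le NZ^i$. Hence $\sum_j|\nabla_jZ^i|^2s^j$ is bounded by (13), with $c$ independent of $N$. Lemma 7(b) and exchangeability give the bound for $X^{1,N}$ when $N\ge N_0$.

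Now suppose $p<1+1/\theta$ and $N<N_0$. The function $Z=1+\|x\|^2$ satisfies the analogue of (14) with $k=\bar s/\theta$. Its second-order Itô term is $\bar s$, and its quadratic variation density is at most $4Z\bar s$. Apply Lemma 7(a) with $\kappa=1/\theta-1$, and use $|x^1|^2\le N_0Z$.

**The scheme.** Let $(Z,k)$ be any of the pairs just used. Inequality (14) also holds with $V$ in place of $B$. Since $Z$ is convex,

$$Z(\hat X_n)\ge Z(Y_n)-h\sum_j\langle\nabla_jZ(Y_n),V^j(t_n,Y_n)\rangle\ge(1-Ch)Z(Y_n)+hk(t_n,Y_n).\tag{15}$$

The function $Z$ is a positive constant plus a nonnegative quadratic form, and $b_0$ has linear growth. Writing $\mathbf b_n=(b_0^j(t_n,Y_n))_j$, we therefore have

$$Z(Y_n+h\mathbf b_n)\le(1+h)Z(Y_n)+(h+h^2)Z(\mathbf b_n)\le(1+Ch)Z(Y_n).\tag{16}$$

For $t\in[t_n,t_{n+1})$ define

$$\tilde X^j_t=Y^j_n+h\mathbf b_n^j+\Sigma^j(t_n,Y_n)(W^j_t-W^j_{t_n}),\qquad \tilde Z_t=Z(\tilde X_t)+(t_{n+1}-t)\,k(t_n,Y_n).$$

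Then $\tilde Z_{t_{n+1}-}=Z(\hat X_{n+1})$. By (15) and (16), $\tilde Z_{t_n}\le e^{C_1h}Z(\hat X_n)$ for small $h$.

Between grid points, the drift of $\tilde Z$ is the second-order Itô term minus $k$. Since $Z(\tilde X_t)\le\tilde Z_t$, the drift and quadratic variation bounds above hold for the processes $\tilde Z$, with $s^j=|\Sigma^j(t_n,Y_n)|^2$.

Multiply $\tilde Z$ and $s^j$ by $e^{-C_1(n+1)h}$ on $[t_n,t_{n+1})$. This preserves those bounds and makes all jumps downward. Lemma 7 now gives the bound for the scheme. ∎

## 5. Existence and propagation of chaos

Write $\mu_t^N$ for the empirical measure of (4).

**Step 1: uniform bounds.** By (12), the drift of $\|X_t^N\|^2$ is at most $C(1+\|X^N_t\|^2)-(1-\theta)\mathcal E$. Theorem 2(a) with $p=2$ and (10) give

$$\sup_NE\Big[\sup_{t\le T}\big(|X^{1,N}_t|^2+\|\mu^N_t\|^2\big)+\int_0^T\big(\mathcal D(\mu_t^N)+\bar s_t\big)dt\Big]<\infty.\tag{17}$$

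By (11) and (10), two solutions of the particle equations with square-integrable data satisfy

$$E\|X_t^N-Y_t^N\|^2\le e^{\rho t}E\|X_0^N-Y_0^N\|^2.\tag{18}$$

Take $Y^{i,N}_0=\xi^i1_{\{|\xi^i|\le n\}}$ and fix $p\in(2,1+1/\theta)$. Then (18) and Theorem 2(a) give

$$E(|X^{1,N}_t|-R)_+^2\le CE\big[|\xi|^21_{\{|\xi|>n\}}\big]+C_nR^{2-p}.$$

Consequently,

$$\lim_{R\to\infty}\ \sup_{N,\ t\le T}E(|X_t^{1,N}|-R)_+^2=0.\tag{19}$$

Equivalently, the variables $|X_t^{1,N}|^2$ are uniformly integrable.

**Step 2: tails of the kernels.** Choose a continuous $\chi_R$ with $1_{\{|z|\le R\}}\le\chi_R\le1_{\{|z|\le2R\}}$. Define $B_R,\Sigma_R$ using the kernels $f\chi_R$ and $g\chi_R$. These coefficients are jointly continuous and bounded on bounded sets. By (9),

$$\int|B-B_R|(t,x,\mu)\,\mu(dx)\le\omega(R)\big(\mathcal D(\mu)+2\|\mu\|^2\big).\tag{20}$$

By Cauchy–Schwarz, (5) and Chebyshev's inequality,

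$$|\Sigma-\Sigma_R|^2(t,x,\mu)\le\mu\{y:|x-y|>R\}\cdot(|g|^2*\mu)(x)\le\frac{2(|x|^2+\|\mu\|^2)}{\beta R^2}\,(D*\mu)(x).\tag{21}$$

**Step 3: tightness.** Write

$$X^{1,N}_t=\xi^1+\int_0^tB_R\,ds+\int_0^t\Sigma_R\,dW^1+\mathcal R_t^{N,R},$$

with the coefficients evaluated at $(s,X_s^{1,N},\mu^N_s)$. By (17), (20), (21), exchangeability, BDG and Cauchy–Schwarz,

$$\sup_NE\sup_{t\le T}|\mathcal R^{N,R}_t|\le C(\omega(R)+1/R).$$

For fixed $R$, the suprema in time of $|B_R|$ and $|\Sigma_R|$ are bounded in probability, uniformly in $N$. By stopping and Kolmogorov's criterion, the processes $X^{1,N}-\mathcal R^{N,R}$ are tight. Letting $R\to\infty$ shows that $(X^{1,N},W^1)$ is tight in $\mathcal C=C([0,T];\mathbb R^{d+l})$.

Random probability measures whose mean measures are tight have tight laws [9, Proposition 2.2]. So the laws of

$$\Pi^N=\frac1N\sum_i\delta_{(X^{i,N},W^i)}\in\mathcal P(\mathcal C)$$

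are tight. Let $\mathbf Q$ be a limit point of these laws.

**Step 4: identification of the limit.** Let $(x,w)$ be the coordinates on $\mathcal C$, and let $\Pi_t$ be the law of $x_t$ under $\Pi$.

Fix $\epsilon>0$. By tightness, (17), (19) and Markov's inequality, there are a compact set $\mathcal K_0\subset\mathcal P(\mathcal C)$ and numbers $K$ and $R_j$ such that the following set $\mathcal K$ satisfies $P(\Pi^N\in\mathcal K)\ge1-\epsilon$ for all $N$. It consists of those $\Pi\in\mathcal K_0$ for which

$$\sup_t\|\Pi_t\|^2+\int_0^T\mathcal D(\Pi_t)\,dt\le K,\qquad \int_0^T\!\!\int(|y|-R_j)_+^2\,\Pi_t(dy)\,dt\le\frac1j\quad(j\ge1).$$

These functionals are lower semicontinuous, so $\mathcal K$ is compact.

Take $\varphi\in C_c^2(\mathbb R^{d+l})$, times $u<v$, and a bounded continuous function $\psi$ of the path up to time $u$. Let $\mathcal L_{t,\mu}$ be the generator on $\mathbb R^{d+l}$ with drift $(B,0)$ and diffusion coefficient $\binom\Sigma{\mathrm{Id}}$. Set

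$$\Lambda(\Pi)=\int\psi\Big[\varphi(x_v,w_v)-\varphi(x_u,w_u)-\int_u^v\mathcal L_{t,\Pi_t}\varphi(x_t,w_t)\,dt\Big]d\Pi .$$

Define $\Lambda_R$ in the same way from $B_R,\Sigma_R$.

We claim that $\Lambda$ is continuous on $\mathcal K$. Suppose $\Pi^{(n)}\to\Pi$ in $\mathcal K$. The tail bounds imply that $\|\Pi^{(n)}_t\|^2\to\|\Pi_t\|^2$ in $L^1(dt)$. Every subsequence therefore has a further subsequence along which $W_2(\Pi_t^{(n)},\Pi_t)\to0$ for almost every $t$. For such $t$, the truncated coefficients converge locally uniformly in space. They are also uniformly bounded on the support of $\varphi$. Hence $\Lambda_R$ is continuous on $\mathcal K$.

The two generators, applied to $\varphi$, differ only on its support, and there by at most

$$C|B-B_R|+C|\Sigma-\Sigma_R|(1+|\Sigma|+|\Sigma_R|).$$

On that support, $|\Sigma|^2+|\Sigma_R|^2\le C(1+D*\Pi_t)$ for $\Pi\in\mathcal K$. So (20), (21) and Cauchy–Schwarz give

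$$\sup_{\mathcal K}|\Lambda-\Lambda_R|\le C(\omega(R)+1/R).$$

This proves the claim.

By Itô's formula, $\Lambda(\Pi^N)$ is an average of $N$ stochastic integrals against the independent $W^i$. By (17), $E\Lambda(\Pi^N)^2\le C/N$. For each $\delta>0$ the set $\mathcal K\cap\{|\Lambda|\le\delta\}$ is closed, so the portmanteau theorem gives it $\mathbf Q$-measure at least $1-\epsilon$.

Let $\delta,\epsilon\to0$, and use a countable determining family of $(\varphi,\psi,u,v)$. It follows that $\mathbf Q$-almost every $\Pi$ has bounded second moments, satisfies $\int_0^T\mathcal D(\Pi_t)\,dt<\infty$, and solves the martingale problem for $\mathcal L_{t,\Pi_t}$. By the law of large numbers, its initial law is $\mathrm{Law}(\xi)\otimes\delta_0$.

For such $\Pi$, the integrability conditions in the definition of a solution follow from (5), (9) and the local boundedness of $b,\sigma$. The processes $M=x-x_0-\int B\,dt$ and $w$ are continuous local martingales with

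$$d\langle M\rangle=\Sigma\Sigma^{\mathsf T}dt,\qquad d\langle M,w\rangle=\Sigma\,dt,\qquad d\langle w\rangle=\mathrm{Id}\,dt .$$

Hence $w$ is a Brownian motion, and $M-\int\Sigma\,dw$ vanishes because its bracket does. So $\Pi$ is a weak solution of (1).

**Step 5: proofs of Theorems 1 and 2(b).** We use the Yamada–Watanabe construction [11, §5.3.D]. Given two weak solutions with the same initial law, couple them to be conditionally independent given $(x_0,w)$. Each keeps its law, and hence its coefficients. Both therefore solve (1) with the same Brownian motion and initial value, and by (2) they coincide.

Thus there is a single solution law $\Pi^*$. Under it, $x=\Phi(x_0,w)$ for a measurable non-anticipating map $\Phi$. This gives strong existence and uniqueness in law on $[0,T]$, and then on $[0,\infty)$ by consistency.

It follows that $\mathbf Q=\delta_{\Pi^*}$. Hence $\mathrm{Law}(X^{1,N},W^1)=E\Pi^N\to\Pi^*$. Let $\mathsf d$ be the uniform distance truncated at $1$. Given $\epsilon>0$, choose a continuous map $\Phi_\epsilon$ with $E\,\mathsf d(\Phi(\xi,W),\Phi_\epsilon(\xi,W))<\epsilon$. Testing the weak convergence against $\mathsf d(x,\Phi_\epsilon(x_0,w))$ gives

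$$\limsup_NE\,\mathsf d(X^{1,N},\bar X^1)\le2\epsilon .$$

This proves uniform convergence in probability. Estimate (3) follows from Theorem 2(a) and Fatou's lemma. The mean-square convergence in Theorem 2(b) follows from (19) and (3). ∎

**Proof of Corollary 3.** By uniqueness in law, the maps $\mu_0\mapsto\mu_t$ form a semigroup on the complete space $\mathcal P_2$. By (2), they are contractions with constants $e^{\rho t/2}$. They commute, so Banach's theorem gives a unique common fixed point $\bar\mu$ and the stated estimate.

Next, take i.i.d. initial data $\eta^i\sim\bar\mu$, independent of all $(\xi^j,W^j)$. Let $e_N(t)$ be the $L^2$ distance between $X^{1,N}_t$ and $\bar X^1_t$ for these data. By Theorem 2(b), $\delta_N=\sup_{t\le1}e_N(t)\to0$.

Restart a particle system at time $t$ from $(\bar X^i_t)_i$, which is again i.i.d. with law $\bar\mu$. By (18),

$$e_N(t+s)\le e^{\rho s/2}e_N(t)+\delta_N\qquad(0\le s\le1).$$

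Hence $\sup_te_N(t)\le C\delta_N$. For general data, (2) and (18) bound the $L^2$ error at time $t$ by

$$C\delta_N+2e^{\rho t/2}\|\xi^1-\eta^1\|_{L^2}.$$

Use this bound for large $t$, and Theorem 2(b) on bounded intervals. ∎

## 6. Sharpness: proof of Theorem 4

### (a) Blow-up when $\theta>1$

Multiplying $\alpha$ and $\beta$ by a common factor larger than one only strengthens (H). Since $1/(2\gamma)<\theta$, we may therefore assume both $\theta>1$ and $\gamma>1/2$.

*The coefficients.* Let $l=d$ and $0<\epsilon\le\min(1,q)/2$. For $\lambda\in[0,2]$ and $\hat z=z/|z|$, put

$$H_\lambda(z)=d^{-1/2}|z|^{1+\epsilon}(\mathrm{Id}-\lambda\hat z\hat z^{\mathsf T}),\qquad K(z)=|z|^{2\epsilon}z,\qquad c=1+\epsilon+8/\sqrt d .$$

Both maps are $C^1$, with value $0$ at the origin. Their directional derivatives satisfy

$$|\partial_vH_\lambda(z)|\le c|z|^\epsilon|v|,\qquad\langle v,\partial_vK(z)\rangle\ge|z|^{2\epsilon}|v|^2 .$$

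Integrating along a segment and using Jensen's inequality gives

$$|H_\lambda(z)-H_\lambda(w)|^2\le c^2\langle z-w,K(z)-K(w)\rangle .$$

So (H) holds with $L_1=L_2=L_3=0$ for

$$g=H_\lambda,\qquad f=-\beta c^2K,\qquad\sigma=sH_1,\qquad b=-\alpha s^2c^2K,\qquad s=\frac\beta{\sqrt2\,\alpha}.$$

*An exploding solution.* Fix a unit vector $\zeta$, let $\zeta'$ be uniform on the unit sphere, and put $U=|\zeta-\zeta'|$. Then $EU^2=2$ and $\langle\zeta,\zeta-\zeta'\rangle=U^2/2$. Choose

$$\lambda=4EU^{1+\epsilon}/EU^{3+\epsilon}.$$

We have $\lambda\le2$, because $EU^{3+\epsilon}\ge EU^2\,EU^{1+\epsilon}$.

Let $\nu_r$ be the uniform law on the sphere of radius $r$. By symmetry, $g*\nu_r(r\zeta)$ is a linear combination of $\zeta\zeta^{\mathsf T}$ and $\mathrm{Id}-\zeta\zeta^{\mathsf T}$. The first coefficient is proportional to $E[U^{1+\epsilon}(1-\lambda U^2/4)]$, which is zero. The second is found by taking the trace. The drift is radial by symmetry. Thus

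$$B(r\zeta,\nu_r)=-A_1r^{1+2\epsilon}\zeta,\qquad\Sigma(r\zeta,\nu_r)=A_2d^{-1/2}r^{1+\epsilon}(\mathrm{Id}-\zeta\zeta^{\mathsf T}),$$

where

$$A_1=c^2\Big(\alpha s^2+\frac\beta2EU^{2+2\epsilon}\Big),\qquad A_2=s+\frac{d-\lambda}{d-1}EU^{1+\epsilon}.$$

We have $U\le2$, and $U\to\sqrt2$ in probability as $d\to\infty$. So, as $d\to\infty$ and $\epsilon\to0$,

$$A:=\frac{d-1}dA_2^2-2A_1\longrightarrow(s+\sqrt2)^2-2\alpha s^2-2\beta=2\beta^2\theta(\theta-1)>0 .$$

Fix $d$ and $\epsilon$ with $A>0$. The solution of $r'=\frac A2r^{1+2\epsilon}$, $r_0=1$, explodes at $T_*=1/(\epsilon A)$.

Let $\xi$ be uniform on the unit sphere, and put $a_t=A_2d^{-1/2}r_t^\epsilon$. Let $\zeta_t$ solve

$$d\zeta_t=a_t(\mathrm{Id}-\zeta_t\zeta_t^{\mathsf T})\,dW_t-\tfrac{d-1}2a_t^2\zeta_t\,dt,\qquad\zeta_0=\xi .$$

This is a spherical Brownian motion with a deterministic time change, so $\zeta_t$ remains uniform on the sphere. By the product rule, $Y_t=r_t\zeta_t$ solves (1) on $[0,T_*)$.

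*Every solution equals $Y$ before $T_*$.* Let $X$ be a solution with $X_0=\xi$ and laws $\mu_t$. Put $e=X-Y$ and fix $T<T_*$. The process $Y$ is bounded on $[0,T]$, and the derivatives of $f,g$ grow at most linearly. Cauchy–Schwarz therefore gives

$$|B(Y_t,\mu_t)-B(Y_t,\nu_{r_t})|^2+|\Sigma(Y_t,\mu_t)-\Sigma(Y_t,\nu_{r_t})|^2\le CE|e_t|^2 .$$

Inequality (8) does not depend on the value of $\theta$. Together with $2\gamma>1$, it bounds the drift of $|e|^2$ by $C(|e_t|^2+E|e_t|^2)$. By (10) and Gronwall's lemma, $X=Y$ on $[0,T]$. Hence $|X_t|=r_t\to\infty$ as $t\uparrow T_*$, and no global solution exists. ∎

### (b) Loss of moments above $p_*$

Choose $k\in(p_*,p)$. Then choose $\epsilon\in(0,\frac12]$ so small that $k+2\epsilon\le p$ and $k-1>2\gamma c_\epsilon$, where $c_\epsilon=(1+\epsilon)^2/(1+2\epsilon)$. Put

$$\phi(x)=x|x|^\epsilon,\qquad\psi(x)=\int_0^x\phi'(u)^2du=c_\epsilon x|x|^{2\epsilon}.$$

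Cauchy–Schwarz gives $|\phi(x)-\phi(y)|^2\le(x-y)(\psi(x)-\psi(y))$. So (H) holds with all $L_i=0$ for

$$\sigma=\tfrac\gamma\alpha\phi,\qquad b=-\tfrac{\gamma^2}\alpha\psi,\qquad g=\tfrac\gamma\beta\phi,\qquad f=-\tfrac{\gamma^2}\beta\psi .$$

Let $\xi=n$ with probability $n^{-2}$, and $\xi=0$ otherwise. Comparing with the zero solution in (2) gives $\|\mu_t\|\le1$ for all $t$.

Uniformly over $\|\mu\|\le1$, the coefficients $B,\Sigma$ are locally bounded, and $B\sim-\gamma\psi(x)$ and $\Sigma\sim\phi(x)$ as $|x|\to\infty$. Hence there are $c',C>0$, independent of $n$, with

$$k|x|^{k-2}\Big(xB+\tfrac{k-1}2\Sigma^2\Big)\ge c'|x|^{k+2\epsilon}-C .$$

Suppose $E\sup_{t\le T}|X_t|^p<\infty$. Then the drift of $|X_t|^k$ is integrable, and by BDG its local martingale part is a martingale. By Jensen's inequality, $y(t)=E|X_t|^k$ satisfies

$$y'\ge c'y^{1+2\epsilon/k}-C,\qquad y(0)=n^{k-2}.$$

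For large $n$ this forces $y$ to explode before time $T$, a contradiction. ∎

### (c) Blow-up without oddness

The kernel $f$ is nonincreasing and $\sigma$ is Lipschitz, so (H1) and (H2) hold. Suppose a global solution exists. Its drift is nonnegative, so variation of constants gives $X_t>0$. If $X'$ is an independent copy, the mean $m_t=EX_t$ satisfies

$$m_t'=E(X'_t-X_t)_+^2=\mathrm{Var}(X_t)\ge0.$$

Fix $M\ge8$, and put $\delta=M^{2/3}\le M/2$ and $\phi(y)=\sqrt{\delta^2+y^2}$. Then $|\phi'|\le1$, $\phi''\ge0$, and $\phi''\ge1/(3\delta)$ on $[-\delta,\delta]$. Let $\Psi_t=E\phi(X_t-m_t)+3m_t$. Itô's formula gives, for almost every $t$,

$$\Psi'_t\ge m_t'+\tfrac12E\big[\phi''(X_t-m_t)X_t^2\big].$$

Consider the time interval on which $M\le m_t\le2M$. If $m'_t\ge\delta^2/2$, then $\Psi'_t\ge M^{4/3}/2$. Otherwise, Chebyshev's inequality gives $P(|X_t-m_t|\le\delta)\ge\frac12$, and on this event $X_t\ge M/2$. In both cases,

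$$\Psi_t'\ge M^{4/3}/48 .$$

On the same interval $0\le\Psi_t\le\delta+5m_t\le11M$, because positivity of $X_t$ gives $E|X_t-m_t|\le2m_t$. So the interval has length at most $528M^{-1/3}$.

These lengths are summable over $M=8\cdot2^n$, $n\ge0$. Hence $m_t$ is unbounded on a bounded time interval, a contradiction. ∎
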